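# An extension theorem and proper minimal surfaces of arbitrary conformal type in $M\times\mathbb R$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a Hadamard surface whose curvature is bounded above by a negative constant. We prove an Extension Theorem for conformal minimal immersions into $M\times\mathbb R$. We deduce that every open Riemann surface admits a conformal minimal immersion into $M\times\mathbb R$ whose projection to $M$ is a proper harmonic map.

These immersions approximate any given conformal minimal immersion on a Runge domain. No symmetry of $M$ and no lower bound on its curvature are needed.

## 1. Introduction

In this paper we determine the conformal types of properly immersed orientable minimal surfaces in $M\times\mathbb R$, where $M$ is any complete simply connected surface with curvature bounded above by a negative constant. We show that every open Riemann surface occurs, whatever its genus and its ends. The immersion can be chosen so that its projection to $M$ is already proper, and so that it approximates a given conformal minimal immersion on a Runge domain.

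In $\mathbb R^3$, conjectures of Sullivan and of Schoen and Yau predicted that properness restricts the conformal type. S. Morales [Mo] constructed a proper minimal disk of hyperbolic type. A. Alarcón and F. J. López [AL] then proved that every open Riemann surface is a minimal surface projecting properly into a plane; see also [AFL] and [AF2]. Their proof relies on the Weierstrass representation.

Over a negatively curved base it is parabolicity that is hard to obtain. P. Collin and H. Rosenberg [CR] found entire minimal graphs in $\mathbb H^2\times\mathbb R$ conformal to $\mathbb C$, and F. Martín and M. M. Rodríguez [MR] constructed properly embedded planar domains in the same space. For the surfaces $M$ considered here, the closest earlier result is due to J. A. Gálvez and H. Rosenberg [GR], who obtained entire minimal graphs conformal to $\mathbb C$. These constructions use Jenkins–Serrin graphs and do not prescribe a general complex structure.

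Our main tool is an Extension Theorem. It extends a minimal surface, approximately, over an arbitrary conformal collar, and moves its boundary outwards by a definite amount. We add to the spinors of the surface a high power of a coordinate of the collar, as in the Riemann–Hilbert method of Alarcón and Forstnerič [AF1]. Negative curvature then keeps the new part close to vertical planes. This is the exponential decay found by Y. Minsky [Mi] and M. Wolf [Wo] for harmonic maps with large Hopf differential.

Since $M$ has in general no isometries, there is no monodromy group, and the equation for the metric involves the unknown map. We handle this with a Fredholm property of the spinor data and a fixed point argument on the curvature along the map.

## 2. The spinor representation

We orient $M$, call $J$ the rotation by $\pi/2$, and write its curvature as $-k$. After scaling, $k\ge1$. If $\rho$ is the distance to a point $o\in M$, then away from $o$
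$$\operatorname{Hess}\rho\ge g_M-d\rho^2. \tag{1}$$

Throughout, $\Sigma$ is a connected open Riemann surface.

**Definition 1 (Domains and collars).** A *domain* is a compact connected subsurface $D\subset\Sigma$ with smooth boundary. It is *Runge* if $\Sigma\setminus D$ has no relatively compact component. A domain $D'$ is a *collar extension* of $D$ if $D\subset\operatorname{int}D'$ and $\overline{D'\setminus D}$ consists of disjoint annuli, each joining $\partial D$ to $\partial D'$.

We fix $\alpha=1/40$. By $C^{j,\alpha}$ we mean the closure of the smooth functions in the Hölder norm. We let $\mathcal O\subset C^\alpha(D)$ be the subspace of functions holomorphic in the interior. We use the following classical facts; see [AFL, Chapter 1] and [GT].

- The operator $\bar\partial:C^{1,\alpha}(D)\to C^\alpha(D)$ has a bounded right inverse.
- On an open Riemann surface, holomorphic line bundles are trivial, and every continuous map to $\mathbb C^*$ is homotopic to a holomorphic one.
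- Functions holomorphic near a collar extension of $D$ are dense in $\mathcal O$. The usual proof, by local translations, a $\bar\partial$-correction and Runge's theorem, works in this norm.
- For smooth $V$, the operator $\Delta+V:C^{2,\alpha}(D)\to C^\alpha(D)$, with no boundary condition, is onto. This follows from the Fredholm alternative and unique continuation.

On the unit tangent bundle $\pi:SM\to M$ we have, at a vector $e$, the forms
$$\theta=\theta_1+i\theta_2=\langle d\pi,e\rangle+i\langle d\pi,Je\rangle,\qquad \omega=\langle\nabla e,Je\rangle .$$
They satisfy
$$d\theta=-i\omega\wedge\theta,\qquad d\omega=k\,\theta_1\wedge\theta_2. \tag{2}$$

Let $\vartheta$ be a holomorphic 1-form without zeros, and let $\Delta$ be the Laplacian of $|\vartheta|^2$. For holomorphic functions $s,t$ and a real function $w$, we set
$$\Omega=\big(e^ws^2\vartheta+e^{-w}\overline{t^2\vartheta},\ *dw\big),\qquad S(w)=e^{2w}|s|^4-e^{-2w}|t|^4,$$
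where $*dw=i\bar\partial w-i\partial w$. The pair $\Omega$ always satisfies the first equation in (2). It satisfies the second, with a function $\kappa$ in place of $k$, exactly when
$$\Delta w=\kappa\,S(w). \tag{3}$$

**Lemma 2.1.**

1. *Assume that $s,t$ have no common zero, that $-2\operatorname{Im}(st\vartheta)=dh$ is exact, and that $F:D\to SM$ satisfies $F^*(\theta,\omega)=\Omega$. Put $u=\pi\circ F$. Then $X=(u,h)$ is a conformal minimal immersion, and (3) holds with $\kappa=k\circ u$.*
2. *Every conformal minimal immersion defined near $D$ arises in this way. The form $\vartheta$ can be chosen on a neighborhood of any given collar extension of $D$.*

*Proof.* The $(1,0)$ and $(0,1)$ parts of $F^*\theta$ satisfy the first equation in (2) separately, so $u$ is harmonic. Its Hopf differential is $s^2t^2\vartheta^2=-(\partial h)^2$, so $X$ is conformal. The induced metric is $(e^w|s|^2+e^{-w}|t|^2)^2|\vartheta|^2$. This proves Statement (1).

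Conversely, take a holomorphic section of $u^*TM$ without zeros and write it as $e^wF$ with $|F|=1$. Then $F^*\omega=*dw$. Since $u$ is harmonic, $F^*\theta=e^wa+e^{-w}\bar b$ with holomorphic 1-forms $a,b$. Conformality reads $ab+(\partial h)^2=0$. The map $(s,t)\mapsto(s^2,t^2,ist)$ is a double covering of this punctured cone by $\mathbb C^2\setminus\{0\}$. After multiplying $\vartheta$ by a holomorphic function without zeros and with suitable winding numbers, $(a,b,\partial h)/\vartheta$ lifts. ∎

We call $(s,t,w,F)$ a *representation* of $X$, and $(s,t,w|_{\partial D})$ its *data*. The tangent plane of $X$ is vertical exactly where $e^w|s|=|t|$.

Where $st\neq0$, we put
$$v=w+\log|s/t|,\qquad dZ=dx+i\,dy=2st\vartheta,$$
and we let $G$ be $F$ rotated by the angle $\arg(s/t)$. Then (compare [HST])
$$G^*\theta=\cosh v\,dx+i\sinh v\,dy,\qquad G^*\omega=*dv, \tag{4}$$
and (3) becomes
$$v_{xx}+v_{yy}=\kappa\sinh v\cosh v. \tag{5}$$

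## 3. Perturbations of minimal immersions

We first show that the data can be prescribed up to a finite-dimensional error. Let $\mathcal E=\mathcal O^2\times C^\alpha(\partial D,\mathbb R)$.

**Proposition 3.1 (Prescribing the data).** *Let $X$ be a conformal minimal immersion near $D$, with representation $(s,t,w,F)$. Let $\mathcal E_0\subset\mathcal E$ be a dense subspace. Then there is a finite-dimensional subspace $\mathcal F\subset\mathcal E_0$ with the following property.*

*For each small $d\in\mathcal E$ there are $\lambda(d)\in\mathcal F$ and a conformal minimal immersion $X_d=(u_d,h_d)$ of $D$, with a representation $(s_d,t_d,w_d,F_d)$ whose data are*
$$(s,t,w|_{\partial D})+d+\lambda(d).$$
*The objects $\lambda(d)$, $X_d\in C^{1,\alpha}$ and $w_d,F_d\in C^\alpha$ are $C^1$ functions of $d$. At $d=0$ they equal $0,X,w,F$.*

*Proof.* The curvature of $M\times\mathbb R$ is nonpositive. Hence, by the implicit function theorem, the harmonic maps near $X$ in $C^{1,\alpha}(D)$ form a Banach manifold $\mathcal H$, parametrized by their boundary values.

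*Claim. The Hopf differential $Q:\mathcal H\to\mathcal O\,\vartheta^2$ is a submersion at $X$.*

Let $\nu$ be the unit normal of $X$, $II$ its second fundamental form, and $L$ its Jacobi operator as a minimal surface. Consider a variation $W=\xi+f\nu$ with $\xi$ tangent. Let $\dot\tau$ be the variation of the tension field, taken with respect to the metric induced by $X$. Then
$$\langle\dot\tau,\nu\rangle=Lf+\langle 2\operatorname{Re}\dot Q,II\rangle,$$
and the tangential part of $\dot\tau$ vanishes if and only if $\dot Q$ is holomorphic.

Given $q\in\mathcal O\,\vartheta^2$, we solve $Lf=-\langle2\operatorname{Re}q,II\rangle$. The condition $\dot Q=q$ is then a $\bar\partial$-equation for $\xi$, which has a solution in $C^{1,\alpha}$. For this $W$ we have $\dot\tau=0$, and the Claim follows.

Thus $\mathcal M=Q^{-1}(0)$ is a manifold near $X$. Fix a unit vector field $e_0$ on $M$, with connection form $\omega_0$, and a right inverse $P$ of $\bar\partial$. For $(u',h')\in\mathcal H$ and $g\in\mathcal O$, the section
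$$e^{w'}F'=\exp\big(g-iP(u'^*\omega_0)^{0,1}\big)\,e_0$$
of $u'^*TM$ is holomorphic. For $u'=u$ and a suitable $g$ it equals $e^wF$. With $a',b'$ as in the proof of Lemma 2.1, we obtain a smooth map
$$\mathcal D(u',h',g)=(a',b',\partial h',w'|_{\partial D}).$$

Let $T$ be the unit tangent of $\partial D$, and set
$$B(\dot a,\dot b,\dot c,\dot\psi)=\Big(\big(e^w\dot a+e^{-w}\overline{\dot b}\big)(T),\ 2\operatorname{Re}\dot c(T),\ \dot\psi\Big).$$
On holomorphic forms $\dot a,\dot b,\dot c$ this is a Riemann–Hilbert operator with totally real boundary conditions. Therefore $B$ is Fredholm.

The term containing $P$ lies in $C^{1,\alpha}$, so it contributes a compact operator to $d\mathcal D$. Modulo compact operators, $B\circ d\mathcal D$ is then triangular, with diagonal entries
$$W|_{\partial D}\mapsto\nabla_TW\qquad\text{and}\qquad \dot g\mapsto\operatorname{Re}\dot g|_{\partial D}.$$
Both are Fredholm, hence so is $d\mathcal D$.

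Now $Q=a'b'+(\partial h')^2$ factors through $\mathcal D$. So the image under $d\mathcal D$ of $T\mathcal M\times\mathcal O$ has finite codimension among the variations tangent to the cone. Lifting to spinors, we get a Fredholm map $\mathcal D_0:\mathcal M\times\mathcal O\to\mathcal E$ which assigns to an immersion its data.

Choose $\mathcal F\subset\mathcal E_0$ complementary to the range of $d\mathcal D_0$. Then $(X',g,\lambda)\mapsto\mathcal D_0(X',g)-\lambda$ is a submersion with finite-dimensional kernel, and a local section gives the result. ∎

The next statement allows us to change the topology.

**Proposition 3.2 (Adding handles).** *Let $D\subset\operatorname{int}D'$ be Runge domains. Let $X=(u,h)$ be a conformal minimal immersion near $D$, with $\rho\circ u>m>0$ on $\partial D$. Then $X$ can be approximated uniformly on $D$ by conformal minimal immersions $(u'',h'')$, defined near domains $D''\supset D$, such that $D'$ is a collar extension of $D''$ and $\rho\circ u''>m$ on $\overline{D''\setminus D}$.*

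*Proof.* Enlarge $D$ slightly to a domain $D^+$. Attach to $D^+$ finitely many disjoint arcs, obtaining a set $\Gamma$ such that $D'$ is a collar extension of its regular neighborhoods.

The set $\{\rho>m\}$ is connected. We can therefore extend $X$ along the arcs by regular curves in $\{\rho>m\}\times\mathbb R$. By choosing the first and second transversal derivatives, we extend it further to a smooth immersion $Y$ of a domain $V$ with $\Gamma\subset\operatorname{int}V$, conformal and with zero mean curvature at the points of $\Gamma$.

Let $H(f)$ be the mean curvature of the normal graph $Y_f$ of a function $f$. Let $\chi$ be a cutoff function equal to $1$ within distance $\delta$ of $\Gamma$ and to $0$ beyond distance $2\delta$, with $|d\chi|\le C/\delta$. Then $\|\chi H(0)\|_{C^\alpha}=O(\delta^{1-\alpha})$. Since $dH(0)$ is onto, there is $f$ with
$$H(f)=(1-\chi)H(0),\qquad \|f\|_{C^{2,\alpha}(V)}=O(\delta^{1-\alpha}).$$

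The Beltrami coefficient $\mu$ of the metric of $Y_f$ satisfies $\|\chi\mu\|_{C^\alpha}=O(\delta^{1-2\alpha})$. In local coordinates with $dz=\vartheta$, we solve $\xi_{\bar z}=\chi\mu(1+\xi_z)$ on $V$ by a Neumann series. The map $\phi=z+\xi$ is globally defined. It is an embedding of $V$, $C^1$-close to the inclusion, with Beltrami coefficient $\chi\mu$.

Thus $Y_f\circ\phi^{-1}$ is a conformal minimal immersion near $\phi(\Gamma)$, and $\phi(\Gamma)\supset D$ for small $\delta$. We take for $D''$ a thin regular neighborhood of $\phi(\Gamma)$. ∎

## 4. An extension theorem

**Theorem 4.1 (Extension Theorem).** *For every $b\ge1$ there is $c>0$, depending only on $M$, $o$ and $b$, with the following property.*

*Let $D'$ be a collar extension of $D$ with analytic boundary. Let $X=(u,h)$ be a conformal minimal immersion near $D$, with $\rho\circ u>m$ on $\partial D$ for some $m\in[1,b]$. Then $X$ can be approximated uniformly on $D$ by conformal minimal immersions $(\hat u,\hat h):D'\to M\times\mathbb R$ such that*
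$$\rho\circ\hat u>m\ \text{ on }D'\setminus D,\qquad \rho\circ\hat u>m+c\ \text{ on }\partial D'.$$

*Proof.* **Step 1. The new spinors.**

We may assume that $X$ is not everywhere vertical. Otherwise, apply Proposition 3.1 on a slightly larger domain with $d=(0,0,\psi)$. If every $X_d$ were everywhere vertical, the relation $e^{w_d}|s_d|=|t_d|$ would determine $\psi$ from $\lambda(d)$. This is impossible, since $\mathcal F$ is finite-dimensional.

The vertical points are then the zeros of a nontrivial Jacobi function, so they form a set of zero area. After enlarging $D$ slightly, $\partial D$ is analytic and meets this set in a set of zero length.

Each component $\mathcal A$ of $\overline{D'\setminus D}$ has a holomorphic coordinate $\zeta$, defined on a neighborhood of $\mathcal A$, in which it is a round annulus with inner circle $\{|\zeta|=1\}\subset\partial D$. We write the proof for one annulus. With several, the same construction is made simultaneously in each.

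Take a representation $(s,t,w,F)$ of $X$, with $\vartheta$ defined near $D'$. For $p\in\partial D$, let $\gamma_p$ be the unit speed geodesic with
$$\gamma_p(0)=u(p),\qquad J\gamma_p'(0)=\nabla\rho.$$
By (1),
$$\rho\circ\gamma_p\ge\rho(u(p)),\qquad \pm(\rho\circ\gamma_p)'(\pm x)\ge\tanh x\quad(x\ge0). \tag{6}$$

Write $\gamma_p'(0)=U_0(p)F(p)$ with $|U_0|=1$. For almost every real $\delta$,
$$e^ws\neq e^{i\delta}U_0t\quad\text{on }\partial D. \tag{7}$$
Indeed, equality can hold only at vertical points, and there $e^{i\delta}$ is a smooth function of $p$.

A number $v_0\in(0,1)$, depending only on $M,o,b$, will be fixed in Step 4. We then choose, in this order, a small $\delta$ satisfying (7), a small $r>0$, and a large integer $N$. We write $o(1)$ for quantities that these choices make uniformly small. Constants $C$ do not depend on $N$.

Let $\mathcal E_0$ consist of the triples formed by two functions holomorphic near $D'$ and a real trigonometric polynomial in $\arg\zeta$. We apply Proposition 3.1 on the closed ball $\mathcal B\subset\mathcal E$ of radius $r$. Choose $(s',t',\psi')\in\mathcal E_0$ within $r/2$ of the data of $X$. Choose also a holomorphic function $U$ without zeros near $\mathcal A$, with $|U|=1$ and $|U-e^{i\delta}U_0|<r$ on $\partial D$.

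For $d\in\mathcal B$, put
$$(s_*,t_*,\psi_*)=(s',t',\psi')+\lambda(d).$$
We regard $\psi_*$ as a Laurent polynomial in $\zeta$, and set
$$E=Ue^{-\psi_*},\qquad \eta=N^{-2}\zeta^N,\qquad \sigma=\sqrt{E\,d\eta/(2\vartheta)}.$$
Replacing $N$ by $N+1$ on this annulus if necessary, $\sigma$ is single-valued. Its modulus is comparable to $(N|\eta|)^{1/2}$. We call $R$ the value of $|\eta|$ on $\partial D'$; it grows exponentially with $N$.

Let $\chi$ be a fixed cutoff function, equal to $1$ near $\mathcal A$, whose differential is supported inside $D$. The forms $\bar\partial(\chi\sigma)$ and $\bar\partial(\chi\sigma/E)$ are exponentially small in $N$, together with their derivatives. Solving $\bar\partial$, we obtain functions
$$\hat s=s_*+\chi\sigma+\cdots,\qquad \hat t=t_*+\chi\sigma/E+\cdots,$$
holomorphic near $D'$ and continuous in $d$. The dots denote exponentially small terms. On $D$, the differences $\hat s-s_*$ and $\hat t-t_*$ tend to $0$ in $C^\alpha$ as $N\to\infty$.

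Set
$$\varepsilon=N^{-1/20},\qquad D_1=D\cup\{|\eta|\le N^{-9/10}\},\qquad D_2=D\cup\{|\eta|\le N\}.$$
The strip $D_2\setminus D$ has width $O(N^{-1}\log N)$. For $N^{-9/10}\le|\eta|\le2R$ we have
$$\hat s/\hat t=E(1+O(\varepsilon)),\qquad 2\hat s\hat t\vartheta=(1+O(\varepsilon))\,d\eta. \tag{8}$$
On $D_1\setminus D$, the function $\hat s-E\hat t=s_*-Et_*+\cdots$ has no zeros, by (7). Hence $\hat s$ and $\hat t$ have no common zero in $D'$.

**Step 2. The equation with prescribed curvature.**

Let $k_0$ be the maximum of $k$ within distance $2$ of $u(D)$. Let $\kappa$ be any continuous function on $\mathcal A$ such that
$$\kappa\ge1\ \text{ on }\mathcal A,\qquad \kappa\le k_0\ \text{ on }\mathcal A\cap D_1. \tag{9}$$
We extend it by $\kappa=k\circ u_d$ on $\operatorname{int}D$. Let $\hat S$ be formed with $\hat s,\hat t$. Since $\hat S$ is increasing in $w$, the problem
$$\Delta\hat w=\kappa\hat S(\hat w)\ \text{ in }D',\qquad \hat w=-\log|\hat s/\hat t|+v_0\,\frac{\operatorname{Im}\eta}{R}\ \text{ on }\partial D'$$
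has a unique solution. It lies in $W^{2,p}$ for all $p<\infty$ and depends continuously on $(d,\kappa)$. The following estimates are uniform in $(d,\kappa)$.

Outside $D_1$, the function $v=\hat w+\log|\hat s/\hat t|$ solves (5). By (8), its positive and negative parts satisfy $\Delta_\eta v^\pm\ge v^\pm/2$. Comparison with a radial solution shows that a nonnegative function $f$ satisfying this inequality on an $\eta$-disk of radius $\ell$ obeys
$$f(\text{center})\le C_0e^{-\ell/2}\sup f, \tag{10}$$
where $C_0$ is absolute. The same holds on the part of such a disk lying in $D'$, if $f$ vanishes where the disk meets $\partial D'$.

The Keller–Osserman estimate [Os], applied to (5), bounds $|v|$ by an absolute constant at flat distance $1$ from $\partial D_1\cup\partial D'$. With (10), it follows that $v$ is exponentially small on $\partial D_2$.

Let $\bar w$ solve
$$\Delta\bar w=\mathbf 1_{D_1}\kappa\hat S(\bar w)\ \text{ in }D_2,\qquad \bar w=-\log|E|\ \text{ on }\partial D_2.$$
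The function $|\hat s|^4+|\hat t|^4$ is bounded on $D$ and is $O(N^{1/5})$ on $D_1\setminus D$. So it is bounded in $L^4(D_1)$. By the maximum principle and the $W^{2,4}$ estimate, $\bar w$ is bounded in $C^1(D_2)$. Hence $\bar w+\log|E|=O(N^{-1}\log N)$ on $D_2\cap\{\log|\zeta|\ge-1/N\}$.

For $C$ large, $\bar w+C\varepsilon$ is a supersolution on $D_2$ of the equation for $\hat w$. On $D_1$ this follows from monotonicity. On $D_2\setminus D_1$ the function is harmonic, while $\hat S(\bar w+C\varepsilon)\ge0$ by (8). It also lies above $\hat w$ on $\partial D_2$. Using $\bar w-C\varepsilon$ in the same way, we obtain
$$\big|\hat w+\log|E|\big|\le C\varepsilon\quad\text{on }D_2\cap\{\log|\zeta|\ge-1/N\}. \tag{11}$$

In particular $|v|\le C\varepsilon$ on $D_2\setminus D_1$, and $|v|\le v_0$ on $D'\setminus D_1$ by the maximum principle. We apply (10) with $\ell=\min(|\eta|/2,\,R-|\eta|)$, and get
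$$|v|\le o(1)\,e^{-|\eta|/8}+C_0v_0\,e^{-(R-|\eta|)/2}\qquad(|\eta|\ge1). \tag{12}$$
Using the sign of the boundary values and $\ell=|\eta|/2$, we also get
$$\pm v\ge-o(1)\,e^{-|\eta|/8}\qquad(|\eta|\ge1,\ \pm\operatorname{Im}\eta\ge|\eta|/2). \tag{13}$$

Finally, we apply the interior gradient estimate to (11) on disks of radius $1/N$ in the coordinate $\log\zeta$. We have $\hat S(\hat w)=O(N^{1/5}+\varepsilon N^2|\eta|^2)$ on these disks. Therefore
$$|\nabla\hat w|\le C\varepsilon N \tag{14}$$
at each point of $\mathcal A\cap\{|\eta|\le100\}$ on whose disk $\kappa\le C$. This applies at every point of $\partial D$. Interpolating between (11) and (14), we find
$$\|\hat w-\psi_*\|_{C^\alpha(\partial D)}\le C\varepsilon N^\alpha\longrightarrow0. \tag{15}$$

**Step 3. The fixed point.**

Let $\hat\Omega$ be formed with $\hat s,\hat t,\hat w$. We define $\hat F=F_d$ on $D$. We extend it to $\mathcal A$ by solving the ordinary differential equation $\hat F^*(\theta,\omega)=\hat\Omega$ along each ray $\arg\zeta=\text{const}$. The solution exists because $M$ is complete. Put $\hat u=\pi\circ\hat F$ and
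$$d'=(\hat s,\hat t,\hat w|_{\partial D})-(s,t,w|_{\partial D})-\lambda(d),\qquad \kappa'=k\circ\hat u|_{\mathcal A}.$$

By Step 1 and (15), $d'\in\mathcal B$. The images under $\hat u$ of the rays in $D_1\setminus D$ have length $O(N^{-9/10}\log N)$, so $\kappa'$ satisfies (9). Since $|v|\le1$, the images of the whole rays have length bounded independently of $(d,\kappa)$. Hence $\kappa'\le k_N$ for a constant $k_N$ independent of $(d,\kappa)$.

Thus $(d,\kappa)\mapsto(d',\kappa')$ is a continuous map of the closed bounded convex set
$$\mathcal B\times\{\kappa\in C^0(\mathcal A):\ \kappa\text{ satisfies (9)},\ \kappa\le k_N\}$$
into itself. For fixed $N$, the element $d'$ is bounded in $C^1$ and $\kappa'$ is bounded in $C^\alpha$, so the map is compact. Schauder's theorem gives a fixed point, which we use from now on.

The data of $X_d$ are now $(\hat s,\hat t,\hat w|_{\partial D})$. So $w_d$ and $\hat w$ solve the same Dirichlet problem on $D$, and they coincide. It follows that $\hat F^*(\theta,\omega)=\hat\Omega$ on $D$, up to the boundary. Moreover $\kappa=k\circ\hat u$ is Hölder continuous on $D'$, so $\hat w$ is $C^2$.

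On $\mathcal A$ we argue as in Cartan's theorem on the determination of a metric by its curvature. Both $\hat F^*(\theta,\omega)$ and $\hat\Omega$ satisfy (2) with the same coefficient $\kappa$, and they have the same radial components. Their angular components therefore solve the same linear differential system along each ray. They agree on $\partial D$, so they agree on $\mathcal A$.

The form $\operatorname{Im}(\hat s\hat t\vartheta)$ is exact on $D$, hence on $D'$. By Lemma 2.1, $X_d$ extends to a conformal minimal immersion $(\hat u,\hat h)$ of $D'$. It is within $O(r)$ of $X$ on $D$.

**Step 4. The position of the new surface.**

Let $q\in\mathcal A$, and let $p\in\partial D$ be the foot of its ray.

On $\{|\eta|\le300\}$ the map $\hat u$ stays in a fixed compact set, so (14) holds wherever $|\eta|\le100$. Along this part of the ray, (11) and (14) give
$$\hat\Omega=(U(p)\operatorname{Re}d\eta,\ 0)+\text{error},$$
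where the error has integral $O(\varepsilon\log N)$. Therefore, with $G$ as in (4),
$$\hat u(q)=\gamma_p(\operatorname{Re}\eta)+o(1),\qquad G(q)=\gamma_p'(\operatorname{Re}\eta)+o(1)\qquad(|\eta|\le100), \tag{16}$$
the second formula holding outside $D_1$. By (6), $\rho(\hat u(q))>m$ at these points.

Assume now that $|\eta(q)|>100$. Consider the sector of $\eta$-angle $3\pi/2$ centered on the ray of $q$, with $N^{-9/10}\le|\eta|\le2R$. On it, normalize the primitive $Z$ of $2\hat s\hat t\vartheta$ by $Z=\eta$ at one point of the inner arc. By (8), $Z=(1+O(\varepsilon))\eta$ is a coordinate whose image contains
$$\mathcal S=\{5\le|Z|\le5R/4,\ |\arg Z-\arg Z(q)|\le2\pi/3\}.$$

Cauchy's estimates give $\eta\,d^2Z/d\eta^2=O(\varepsilon)$, so $|\eta|^2$ is convex along segments in $\mathcal S$. Take such a segment with one end in $D'$ and the other in $\{|\eta|\le0.95R\}$. By convexity it lies in $D'$, and $R-|\eta|$ is at least a fixed multiple of the distance from the first end. By (12), along the segment,
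$$\int\sinh|v|\,|dZ|\le C_1v_0+o(1)\le\tfrac12. \tag{17}$$
Here $C_1$ is absolute, and we require $C_1v_0<1/2$.

Write $Z(q)=x+iy$. We distinguish two cases.

*Case 1: $|x|\ge20$.* Suppose $x>0$; the other sign is symmetric. Since $v\Delta v\ge0$, Caccioppoli's inequality holds on unit squares, with no upper bound on $\kappa$. Together with (12) it gives
$$\iint_{[10,\,0.9x]\times[-1,1]}|\nabla v|=o(1).$$
So on some horizontal segment $[10,0.9x]\times\{y_0\}$ the integral of $|v_y|$ is $o(1)$.

By (4) and the convexity of $\rho$, the derivative of $\langle\nabla\rho,G\rangle$ along this segment is at least $-|v_y|$. By (6) and (16), its initial value exceeds $0.9$. Hence $\rho\circ\hat u$ increases along the segment at rate at least $0.8$.

By (4) and (17), the segment from $0.9x+iy_0$ to $Z(q)$ has an image of length at most $0.2x+1/2$. Thus
$$\rho(\hat u(q))\ge\rho(u(p))+0.8\,(0.9x-10)-0.2x-\tfrac12-o(1)>m+1.$$

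*Case 2: $|x|<20$.* Suppose $y>0$. If $y<0$, the signs of $dy$ and of $v$ are both reversed, and the argument is the same. Let $I$ be the vertical segment from $x+50i$ to $Z(q)$. At its initial point, $G=\gamma_p'(x)+o(1)$. By (4) and (17), $\hat u(I)$ has length at most $1/2$.

If $\rho(u(p))\ge b+2$, this already gives $\rho(\hat u(q))>m+1$.

Otherwise, $\hat u$ maps the points of $D'$ within flat distance $1$ of $I$ into $\{\rho\le b+30\}$, where $k$ is bounded in terms of $b$. The interior and boundary gradient estimates for (5), with (12), then give on $I$
$$|\nabla v|\le o(1)\,e^{-|\eta|/8}+C(b)\,v_0\,e^{-(R-|\eta|)/2}. \tag{18}$$
Integrating (4), we see that $G$ stays within $C(b)v_0+o(1)$ of $\gamma_p'(x)$ along $I$.

The function $\langle\nabla\rho,J\gamma_p'(x)\rangle$ equals $1$ at $x=0$. It never vanishes, since $\gamma_p$ does not pass through $o$. By compactness it is at least $2c_1(b)>0$ whenever $|x|\le20$ and $1\le\rho(u(p))\le b+2$. We now fix $v_0$ so small that $\langle\nabla\rho,JG\rangle\ge c_1(b)$ on $I$.

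By (4), $\partial_y(\rho\circ\hat u)=\sinh v\,\langle\nabla\rho,JG\rangle$. Using (6) and (13), we obtain
$$\rho(\hat u(q))\ge\rho(u(p))-o(1)+c_1(b)\int_Iv^+\,dy>m+c_1(b)\int_Iv^+\,dy.$$
If $q\in\partial D'$, then $v(q)=v_0-o(1)$. By (18), the last integral is then at least $c_2(b)v_0$ with $c_2(b)>0$.

The Theorem follows with $c=\min\{1,\ c_1(b)c_2(b)v_0\}$. ∎

## 5. Proper minimal surfaces with prescribed conformal type in $M\times\mathbb R$

**Theorem 5.1.** *Let $M$ be a Hadamard surface whose curvature is bounded above by a negative constant, and let $\Sigma$ be an open Riemann surface. Then there is a conformal minimal immersion $(u,h):\Sigma\to M\times\mathbb R$ such that $u:\Sigma\to M$ is proper.*

*Moreover, every conformal minimal immersion defined near a Runge domain $D\subset\Sigma$ is the uniform limit on $D$ of such immersions.*

*Proof.* The first statement follows from the second, applied to a disk mapped conformally into a slice.

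Let $X_1=(u_1,h_1)$ be given near $D_1=D$, and choose $o$ so that $\rho\circ u_1>1$ on $\partial D_1$. We construct Runge domains $D_j$ exhausting $\Sigma$, and conformal minimal immersions $X_j=(u_j,h_j)$ defined near $D_j$, such that

1. $\rho\circ u_j>j$ on $\partial D_j$;
2. $\rho\circ u_{j+1}>j$ on $D_{j+1}\setminus D_j$;
3. $X_{j+1}$ is as close to $X_j$ on $D_j$ as we wish.

Assume that $D_j$ and $X_j$ are given. Choose a Runge domain $D'$ whose interior contains $D_j$ and the $j$-th set of a fixed compact exhaustion of $\Sigma$. Apply Proposition 3.2 with $m=j$.

Let $c$ be given by the Extension Theorem for $b=j+1$, and take an integer $n\ge1/c$. We apply that theorem $n$ times, with
$$m=j,\quad j+\tfrac1n,\quad\dots,\quad j+\tfrac{n-1}{n}.$$
We use successive collar extensions with analytic boundaries, the first containing $D'$ in its interior. After each application we shrink the new domain slightly, so that the immersion is defined on a neighborhood of it. The inequalities on $\rho$ are strict, so they survive this shrinking and sufficiently close approximations. The last domain and immersion are $D_{j+1}$ and $X_{j+1}$.

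Uniform closeness of harmonic maps implies $C^1$ closeness on interior compact sets. Hence, if the errors in (3) decrease fast enough, the maps $X_j$ converge locally to a conformal minimal immersion $(u,h)$ of $\Sigma$, as close to $X_1$ on $D$ as desired. By (2), we can also ensure that $\rho\circ u>j-1$ on $D_{j+1}\setminus D_j$ for all $j$. Therefore $u$ is proper. ∎

**Corollary 5.1.** *Let $M$ be as in Theorem 5.1. A connected Riemann surface is conformal to a properly immersed minimal surface in $M\times\mathbb R$ if and only if it is noncompact. In that case it also admits a proper harmonic map into $M$.*

*Proof.* On a compact minimal surface the subharmonic function $\rho^2\circ u+h^2$ would be constant, which its strict convexity forbids. The rest is Theorem 5.1. ∎

**Remark 1.** The flat factor is essential. In a Hadamard 3-manifold with curvature at most $-1$, the function $1/\cosh(\operatorname{dist}(o,\cdot))$ is positive and strictly superharmonic on every minimal surface. No minimal surface in such a manifold is parabolic.

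**Remark 2.** We do not claim that the surfaces of Theorem 5.1 are embedded. The negative upper bound on the curvature is used in Step 2 to keep $v$ small, so the proof does not cover general surfaces of nonpositive curvature. The flat case is the theorem of [AL].
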